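\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{\bf Loewner Traces at the Critical Constant 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lind, Marshall and Rohde proved that a regular driving term asymptotic to $\kappa\sqrt{T-t}$ has a continuous trace up to time $T$ if $|\kappa|\ne4$. We remove the assumption that a limit $\kappa$ exists, and we find the sharp thresholds for collisions and for simple arcs inside the critical case $\kappa=4$. We show that their regularity assumption cannot be dropped for any $\kappa$, but that half of it is enough. We also sharpen the Marshall--Rohde--Lind theorem: under a mild condition on $\eps$, the modulus of continuity $(4-\eps(\log\frac1h))\sqrt h$ guarantees a simple trace if and only if $\int^\infty\eps=\infty$.
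\end{abstract}

\tableofcontents

\section{Introduction and Results}

Let $\lambda:[0,T]\to\R$ be continuous, and let $g_t:\HH\setminus K_t\to\HH$ solve the Loewner equation
\begin{equation}\label{ODE}
\frac{d}{dt}g_t(z)=\frac2{g_t(z)-\lambda(t)},\qquad g_0(z)=z .
\end{equation}
By \cite{MR} and \cite{L1}, the hulls $K_t$ are generated by a simple curve $\gamma$ if $\|\lambda\|_{1/2}<4$. By \cite{KNK}, the trace of $\kappa\sqrt{T-t}$ runs into the real line if $\kappa\ge4$. Lind, Marshall and Rohde \cite{LMR} showed that this picture is stable away from the constant $4$. To describe their result, set
\begin{equation}\label{sigma}
\sigma(s)=\frac{\lambda(t)-\lambda(T)}{\sqrt{T-t}},\qquad s=\log\frac1{T-t}.
\end{equation}
Say that $\lambda$ has \emph{local Lip 1/2 norm at most $C$} if there is $\delta>0$ such that
\begin{equation}\label{local}
|\lambda(t')-\lambda(t)|\le C\sqrt{t'-t}\qquad\text{for }t<t'<T\text{ with }t'-t<\delta(T-t).
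\end{equation}
We call $\lambda$ \emph{regular} if this holds for some $C<4$. The trace is then a simple curve on $[0,T)$. Theorems 1.3, 6.1 and 6.2 of \cite{LMR} say that if $\lambda$ is regular and $\sigma(s)\to\kappa\neq\pm4$, then $\gamma(T)=\lim_{t\to T}\gamma(t)$ exists. The trace collides with $\R$ or with itself if $|\kappa|>4$, and remains simple if $|\kappa|<4$. The same paper constructs spirals with $|\sigma|\to4$ for which $\gamma(T)$ does not exist.

Our first two theorems need no limit, and they reach into the critical case.

\begin{thm}\label{t:collision}
If $\lambda$ is regular and
\[
\sigma(s)\ge4-\frac2{s^2}\qquad\text{for all large }s,
\]
then $\gamma(T)$ exists and lies in $\R\cup\gamma[0,T)$. If in addition $\sigma(s)\to\kappa$, then for $t_0$ close to $T$ the curve $g_{t_0}\circ\gamma$ ends at a real point $\xi$, and
\[
\lim_{t\to T}\arg\bigl(g_{t_0}(\gamma(t))-\xi\bigr)=\pi\,\frac{\kappa-\sqrt{\kappa^2-16}}{\kappa+\sqrt{\kappa^2-16}} .
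\]
\end{thm}

\begin{thm}\label{t:arc}
If $\lambda$ is regular and
\begin{equation}\label{mean}
\sup_{u<v}\int_u^v(4-\sigma)\,ds=\sup_{u<v}\int_u^v(4+\sigma)\,ds=\infty,
\end{equation}
then $\gamma(T)$ exists and lies in $\HH\setminus\gamma[0,T)$.
\end{thm}

Condition \eqref{mean} holds if $\int^\infty(4-|\sigma|)\,ds=+\infty$. It also holds if the averages $\frac1v\int^v\sigma\,ds$ have a limit point in $(-4,4)$, even when $|\sigma|$ often exceeds $4$. Neither the constant $2$ in Theorem \ref{t:collision} nor the divergence in Theorem \ref{t:arc} can be relaxed:

\begin{thm}\label{t:spiral}
{\rm(a)} Let $T<1$ and $\sigma(s)=4-cs^{-p}$ with $c,p>0$. The trace is a simple arc on $[0,T]$ if $p\le1$. It ends in a tangential collision if $p>2$, or if $p=2$ and $c\le2$. In all other cases $\gamma(T)$ does not exist, and the limit set of $\gamma$ is the boundary of a continuum in $\HH$ with nonempty interior.

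{\rm(b)} If $\eps\ge0$ is nonincreasing and $\int^\infty\eps\,ds<\infty$, then for some $T$ there is a regular $\lambda$ such that
\begin{equation}\label{modulus}
|\lambda(t+h)-\lambda(t)|\le\Bigl(4-\eps\bigl(\log\tfrac1h\bigr)\Bigr)\sqrt h
\end{equation}
for all $t$ and $h$, and $\gamma(T)$ does not exist. In particular $|\sigma|\le4-\eps$.
\end{thm}

The same integral test governs the theorem of \cite{MR} and \cite{L1}. Regularity is not assumed in the next statement.

\begin{thm}\label{t:modulus}
Let $\eps$ be nonincreasing, with $s^2\eps(s)\to\infty$ and $\int^\infty\eps\,ds=\infty$. If \eqref{modulus} holds for all $t$ and all sufficiently small $h$, then the hulls are generated by a simple curve $\gamma$ with $\gamma(0,T]\subset\HH$.
\end{thm}

Thus the modulus of continuity $(4-\log^{-p}\frac1h)\sqrt h$, $p>0$, guarantees a simple trace exactly when $p\le1$.

It is natural to ask whether regularity is needed in Theorems \ref{t:collision} and \ref{t:arc}, once the trace is known to exist on $[0,T)$. Write
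\[
a=\liminf_{s\to\infty}|\sigma(s)|,\qquad b=\limsup_{s\to\infty}|\sigma(s)| .
\]
Call $\lambda$ \emph{one-sided regular} if $\lambda$ or $-\lambda$ satisfies \eqref{local} for some $C<4$ with the absolute value removed. Every monotone function is one-sided regular.

\begin{thm}\label{t:onesided}
Theorems \ref{t:collision} and \ref{t:arc} remain true if regularity is replaced by the following assumptions: $\lambda$ is one-sided regular and has a trace on $[0,T)$, and either $b<4$, or $a>2$ and $b<a+4/a$.
\end{thm}

The condition on $a$ and $b$ holds whenever $\sigma$ has a finite limit.

\begin{thm}\label{t:loops}
{\rm(a)} For every $\kappa\in\R$ there is a driving term with local Lip 1/2 norm at most $4$ and $\sigma(s)\to\kappa$, whose trace exists on $[0,T)$ but has no limit at $T$.

{\rm(b)} For every $a>4$ there is a monotone driving term with $b=a+4/a$, whose trace exists on $[0,T)$ but has no limit at $T$.
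\end{thm}

Two later papers come closest to these results. Zhang and Zinsmeister \cite{ZZ} introduced the bound $a+4/a$ into the subject. They also gave an integral test that rules out collisions, which corresponds to the easy first step in our proof of Theorem \ref{t:arc}. Their Theorem 1.2 states that $\gamma(T)$ exists, with no regularity, if the trace exists on $[0,T)$, $a\ge5$ and $b<a+4/a$. Theorem \ref{t:loops}(a) shows that this statement needs a further hypothesis. Theorem \ref{t:onesided} supplies one, and replaces $a\geq5$ by $a>4$.

Lind \cite[Proposition 1.3]{L2} proved that $\gamma(T)$ exists for $C^2$ driving terms with $|\sigma|\ge4$ whose Loewner curvature is at least $9$ and satisfies a growth condition. Her result allows $\sigma\to\infty$, which regularity excludes. Proposition \ref{p:curvature} treats that setting, and shows that curvature at least $8$ is enough by itself. The paper \cite{L2} also contains a monotone driving term without a trace, for which $\sigma\to\infty$.

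All proofs work directly with the time changed Loewner equation of \cite{KNK} and \cite{LMR}. Section \ref{s:height} bounds the height of the tip from below. Section \ref{s:collisions} contains a necessary and sufficient condition for the existence of $\gamma(T)$ in terms of bounded solutions (Theorem \ref{t:alternative}), and the proof of Theorem \ref{t:collision}. Theorem \ref{t:arc} is proved in Section \ref{s:arcs}, the examples are in Section \ref{s:examples}, and Theorem \ref{t:modulus} is proved in Section \ref{s:modulus}.

\section{Basics}

\subsection{Definitions and known facts}\label{s:facts}

Write $f_t=g_t^{-1}$. We say that $\lambda$ \emph{has a trace} on a time interval starting at $0$ if
\[
\gamma(t)=\lim_{y\downarrow0}f_t(\lambda(t)+iy)
\]
exists and is continuous there. In that case $f_t$ extends continuously to $\overline\HH$, and $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ \cite[Theorem 4.1]{RS}. If $\lambda$ has a trace on $[0,t]$ and $\lambda(t+\cdot)$ has the trace $\widetilde\gamma$, then the trace of $\lambda$ continues as $f_t\circ\widetilde\gamma$. Replacing $\lambda$ by $-\lambda$ reflects the hulls. See \cite{La} for background.

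For $\kappa\ge4$ let $B_\kappa\le2\le A_\kappa$ be the roots of $x^2-\kappa x+4$. The trace of $\kappa\sqrt{1-t}$ is a simple arc in $\HH$ from $\kappa$ to $B_\kappa$, and $\arg(\gamma(t)-B_\kappa)\to\pi B_\kappa/A_\kappa$ as $t\to1$; see \cite{KNK} and \cite[Propositions 3.2 and 3.4]{LMR}.

Positive constants $c$ and $C$ may change from line to line.

\subsection{The time changed flow}

Normalize $\lambda(T)=0$. With $s\ge s_0=\log(1/T)$ and $t=t(s)$ related by \eqref{sigma}, put
\[
G_s=\frac{g_t}{\sqrt{T-t}},\qquad F_s=G_s^{-1},\qquad F_{u,v}=G_u\circ F_v\quad(u\le v),\qquad\Gamma(s)=\gamma(t).
\]
A dot denotes $d/ds$. The functions $s\mapsto G_s(z)$ solve
\begin{equation}\label{flow}
\dot z=\frac z2+\frac2{z-\sigma}.
\end{equation}
An \emph{orbit} is a solution of \eqref{flow} on some interval, either in $\HH$ or real and different from $\sigma$. Orbits in $\HH$ extend backward to $s_0$. We always write $z=x+iy$ and $r=|z-\sigma|$, so that
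\begin{equation}\label{xy}
\dot x=\frac x2+\frac{2(x-\sigma)}{r^2},\qquad \frac d{ds}\,y^2=y^2-\frac{4y^2}{r^2},\qquad \dot y\le \frac y2 .
\end{equation}
If $w=\sigma-x>0$, then $2w/r^2=(2/w)(1-y^2/r^2)$. Hence for every $K>0$,
\begin{equation}\label{drift}
\dot x\le\frac x2-\min\Bigl(\frac2{\sigma-x},K\Bigr)+K\frac{y^2}{r^2}\qquad\text{when }x\le\sigma .
\end{equation}
Two distinct solutions of \eqref{flow} satisfy
\begin{equation}\label{two}
\frac d{ds}\log(z_1-z_2)=\frac12-\frac2{(z_1-\sigma)(z_2-\sigma)} .
\end{equation}
In particular, if $p$ is a real orbit, then
\begin{equation}\label{arg}
\frac d{ds}\arg(z-p)=\frac{2y}{r^2(p-\sigma)} .
\end{equation}
If $|\sigma|\le M$, then the rectangle $Q_M=[-M,M]\times[0,3]$ is invariant under the backward flow, and orbits that leave it tend to $\infty$.

\begin{lemma}\label{l:shadow}
For $0<\eta\le1$ there is $c(\eta)>0$ with the following property. Suppose that an orbit lies in $Q_M\cap\HH$ on an interval $I$ of length at least $1$, and that $\int_Iy\,ds\le c(\eta)$. Then $y\le\eta/2$ on $I$. If also $|x-\sigma|\ge\eta$ on a closed subinterval, then on that subinterval there is a real orbit $p$ with $|p-x|\le y$.
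\end{lemma}

\begin{proof}
The first claim holds because $y^2$ is $9$-Lipschitz. For the second, start $p$ at the initial value of $x$, so that initially $\arg(z-p)=\pi/2$. As long as $|p-x|\le y$ we have $|p-\sigma|\ge\eta/2$, and by \eqref{arg} the argument changes by at most $4c(\eta)/\eta^3$. If this is less than $\pi/4$, the inequality $|p-x|<y$ persists.
\end{proof}

The next lemma comes from Hadamard's variational formula for Green's function.

\begin{lemma}\label{l:energy}
Suppose that $|\sigma|\le M$, and let $E\subset\HH$ be a nondegenerate continuum with $G_v(E)\subset Q_M\cap\HH$. Let $\mu$ be its equilibrium measure and $\bar y(s)=\int\Im G_s\,d\mu$. Then
\[
\int_{s_0}^v\bar y^{\,2}\,ds\le C_M\log\frac{C_M\sqrt T}{\diam E}.
\]
\end{lemma}

\begin{proof}
By \eqref{two},
\[
\frac d{ds}\log\Bigl|\frac{z_1-\bar z_2}{z_1-z_2}\Bigr|=-\frac{4y_1y_2}{r_1^2r_2^2}\le-\frac{4y_1y_2}{(2M+3)^4}.
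\]
Integrate over $[s_0,v]$ and with respect to $\mu\times\mu$. The logarithm is positive at time $v$. At time $s_0$ its integral is at most $\log(C_M\sqrt T/\diam E)$, because $E\subset\sqrt T\,Q_M$ and the logarithmic capacity of $E$ is at least $\diam E/4$.
\end{proof}

\section{The height of the tip}\label{s:height}

\subsection{Orbits near the real line}

\begin{lemma}\label{l:gate}
While $-5\le x<\sigma\le4$, an orbit satisfies
\begin{equation}\label{gate}
\frac d{ds}(x+y^2)\le y^2-\frac{(x-2)^2+(4-\sigma)}{50}.
\end{equation}
If $0<\delta\le1$, then an interval on which $-5\le x<\sigma\le4-\delta$ and $y^2\le\delta/100$ has length less than $450/\sqrt\delta$.
\end{lemma}

\begin{proof}
We have $4-x/2\ge2$ and
\[
\frac2{\sigma-x}-\frac x2\ge\frac{(x-2)^2}{2(4-x)}+\frac{2(4-\sigma)}{(4-x)^2}.
\]
Both quantities are at least $((x-2)^2+4-\sigma)/50$. So \eqref{gate} follows from \eqref{xy} and \eqref{drift} with $K=4$. In the second statement, $\xi=x+y^2-2$ satisfies $\xi^2\le2(x-2)^2+\delta/2$, and therefore $\dot\xi\le-(\xi^2+\delta/2)/100$. This can hold for a time at most $100\pi\sqrt{2/\delta}$.
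\end{proof}

\subsection{Excursions}\label{s:excursions}

Let $Z(t)\in\HH$ solve the differential equation in \eqref{ODE} on $[t_1-\tau_0,t_1]$. We follow it backward and write
\[
X(\tau)=\Re Z(t_1-\tau)-\lambda(t_1-\tau),\qquad Y(\tau)=(\Im Z(t_1-\tau))^2 .
\]
Then $Y'=4Y/(X^2+Y)$. Thus $Y$ increases, and $Y'=4$ on the set $\{X=0\}$.

An \emph{excursion} is a component $(\alpha,\alpha+\ell)$ of $\{\tau\in(0,\tau_0):X(\tau)\ne0\}$. It is a left excursion if $X<0$, and a right excursion otherwise. Put $Y_-=Y(\alpha)$, $Y_+=Y(\alpha+\ell)$ and $X_-=X(\alpha)$. Note that $X_-=0$ unless $\alpha=0$.

By the \emph{coordinates of the excursion} we mean the time change \eqref{sigma} with $t_1-\alpha$ in place of $T$, after subtracting $\lambda(t_1-\alpha)$. On a left excursion $\Re Z$ increases with $\tau$, so in these coordinates
\begin{equation}\label{coord}
X_-e^{s/2}\le x(s)<\sigma(s)\qquad\text{for }s>\log(1/\ell).
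\end{equation}
If $\sigma\le4$ here and $\ell\ge X_-^2$, then
\begin{equation}\label{gain}
Y_+-Y_-\ge\tfrac1{13}\min(\ell,Y_+).
\end{equation}
This is clear if $Y_-\le Y_+/2$. Otherwise it follows from $|X|\le5\sqrt\ell$, which gives $Y'\ge4Y_-/(25\ell+Y_-)$.

\begin{lemma}\label{l:excursions}
Let $C_0<4$, and suppose that $\lambda(t)-\lambda(t')\le C_0\sqrt{t'-t}$ for all $t<t'$ in $[t_1-\tau_0,t_1]$ with $t'-t\le h$. Put $H=\sqrt{Y(\tau_0)}+|X(0)|$. If $H\le c\sqrt h$, then the left excursions have total length at most $CH^2$, and the total variation of $\Re Z$ over them is at most $CH$. Here $c$ and $C$ depend only on $C_0$.
\end{lemma}

\begin{proof}
Let $\delta=\min(4-C_0,1)$ and $N=450/\sqrt\delta$. Consider a left excursion, or an initial part of one, of length $\ell\le h$. If $\ell\ge e^NX_-^2$, then \eqref{coord} and Lemma \ref{l:gate} give a time in $[\log\frac1\ell,\log\frac1\ell+N]$ with $y^2>\delta/100$. Hence $Y_+\ge c\ell$, and by \eqref{gain}
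\[
\ell\le C(Y_+-Y_-+X_-^2).
\]
This also holds trivially if $\ell<e^NX_-^2$. Since $H\le c\sqrt h$, no left excursion reaches length $h$, and summing gives the first claim.

The variation of $\Re Z$ over a left excursion is at most $4\sqrt\ell+|X_-|$. This is $O(H)$, which takes care of the excursion with $\alpha=0$. For the others we claim the bound $C(\sqrt{Y_+}-\sqrt{Y_-})$, which can be summed. If $Y_+\ge4Y_-$, it follows from $4\sqrt\ell\le C\sqrt{Y_+}$. If not, note that $\Re Z$ has speed at most $1/\sqrt Y$, so its variation is at most $\ell/\sqrt{Y_-}\le C(Y_+-Y_-)/\sqrt{Y_-}$.
\end{proof}

If $\|\lambda\|_{1/2}\le C_0<4$ on $[t_1-\tau_0,t_1]$, we can apply the lemma to both sides, with $h=\tau_0$, and obtain
\begin{equation}\label{RTZ}
\sqrt{Y(\tau_0)}+|X(0)|\ge c\sqrt{\tau_0}.
\end{equation}
For $X(0)=0$ this is the height estimate of Rohde, Tran and Zinsmeister \cite{RTZ}, whose use of the backward flow we are following. See \cite{SSV} for quantitative versions.

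\subsection{Tame driving terms}

\begin{defn}
We call $\lambda$ \emph{tame} if it has a trace on $[0,T)$, if $|\sigma|\le M$ for some $M$, and if there are $L>0$ and $\eta\in(0,1]$ such that, for all large $v$, every orbit in $\HH$ on $[v-L,v]$ satisfies
\begin{equation}\label{tame}
|x(v)-\sigma(v)|\le\eta\quad\Longrightarrow\quad y(v-L)\ge\eta .
\end{equation}
\end{defn}

If $\lambda$ is tame and $v$ is large, then the points $F_{v-L,v}(\sigma(v)+iy)$, $0<y\leq 1$, lie in a fixed compact subset of $\HH$. They converge as $y\downarrow0$ to a point $\zeta_v$ with
\begin{equation}\label{tip}
\Gamma(v)=F_{v-L}(\zeta_v),\qquad\zeta_v\in Q_M,\qquad\Im\zeta_v\ge\eta .
\end{equation}
We will prove Theorems \ref{t:collision} and \ref{t:arc} for all tame driving terms. By the next proposition, this also proves Theorem \ref{t:onesided}.

\begin{prop}\label{p:tame}
Regular driving terms are tame, and so are those of Theorem \ref{t:onesided}.
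\end{prop}

\begin{proof}
Let $\lambda$ be regular. Summing \eqref{local} along a sequence of times tending geometrically to $T$ shows that $\sigma$ is bounded. Inequality \eqref{RTZ}, with $t_1=t(v)$ and $\tau_0=\delta(T-t_1)$, gives \eqref{tame} with $L=\log(1+\delta)$ and $\eta$ small.

Now let $\lambda$ be as in Theorem \ref{t:onesided}, with $|\sigma|\le M$. After a reflection we may assume that the upward increments of $\lambda$ are the controlled ones, so that Lemma \ref{l:excursions} applies to right excursions. There are two cases. If $\limsup\sigma<4$, choose a positive $b'\in(\limsup\sigma,4)$ and put $a'=-M-1$. Otherwise $\sigma$ is eventually positive, and we choose $2<a'<a$ and $b<b'<a'+4/a'$. In both cases $x^2-b'x+4>0$ for $x\ge a'$. So with $K=M+2$ there is $c_1>0$ such that, for large $s$,
\begin{equation}\label{push}
\min\Bigl(\frac2{\sigma-x},K\Bigr)-\frac x2\ge c_1\qquad\text{if }a'\le x\le\sigma .
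\end{equation}

Fix $L>(2M+3)/c_1$, and suppose that an orbit has $|x(v)-\sigma(v)|\le\eta$ and $y(v-L)<\eta$. On $[v-L,v]$ we have $|x|\le M+1$. By \eqref{xy}, also $y=O(\eta)$ and $\int y^2r^{-2}ds=O(\eta^2)$. By Lemma \ref{l:excursions}, the set $\{x>\sigma\}$ has measure $O(\eta^2)$, and the integral of $|\dot x|$ over it is $O(\eta)$. The implied constants do not depend on $v$ or $\eta$. Thus \eqref{drift} and \eqref{push} give
\[
x(s)\ge x(v)+c_1(v-s)-O(\eta)
\]
as long as $x\ge a'$ on $[s,v]$. Since $\liminf\sigma>a'$, for small $\eta$ and large $v$ this inequality keeps $x$ above $a'$ on all of $[v-L,v]$. At $s=v-L$ it contradicts $|x|\le M+1$.
\end{proof}

\section{Collisions}\label{s:collisions}

\subsection{The limit set of the trace}

A real orbit is \emph{trapped} if it is defined and bounded on some half-line $[u,\infty)$.

\begin{lemma}\label{l:vitali}
Suppose that $\sigma$ is bounded and that there is a trapped orbit below $\sigma$ on $[u,\infty)$. Then there is a smallest such orbit $p$, and $F_{u,v}\to p(u)$ locally uniformly in $\HH$ as $v\to\infty$.
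\end{lemma}

\begin{proof}
Real orbits that start below the given one exist for all $s\ge u$. If such an orbit becomes negative, it tends to $-\infty$. Otherwise it is trapped. The second alternative is a closed condition on the initial value, so $p$ exists, and $p\ge0$.

Let $\xi<0$. The backward orbit that starts from $\xi$ at time $v$ stays below $p$. Hence $F_{u,v}$ extends by reflection to $\C\setminus[0,\infty)$ and omits $[p(u),\infty)$ there, so these maps form a normal family. Every orbit below $p$ is eventually less than $\xi$, and therefore $F_{u,v}(\xi)\to p(u)$. Now apply Vitali's theorem.
\end{proof}

Let $\mathcal A$ be the set of $z\in\HH$ for which $G_s(z)$ is defined and bounded on $[s_0,\infty)$. Let $\Lambda$ be the set of limit points of $\gamma(t)$ as $t\to T$. It is compact, connected and nonempty.

\begin{thm}\label{t:alternative}
Let $\lambda$ be tame.

{\rm(a)} If there is a trapped orbit, then $\gamma(T)$ exists and lies in $\R\cup\gamma[0,T)$.

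{\rm(b)} If there is none, then $\mathcal A$ is a compact connected subset of $\HH\setminus\gamma[0,T)$, and $\Lambda=\partial\mathcal A$.

In particular, $\gamma(T)$ exists if and only if there is a trapped orbit or $\mathcal A$ is a single point.
\end{thm}

\begin{proof}
(a) By reflection we may assume that the orbit lies below $\sigma$. By \eqref{tip} and Lemma \ref{l:vitali}, $G_u(\Gamma(v))=F_{u,v-L}(\zeta_v)\to p(u)$. Hence $\Gamma(v)\to F_u(p(u))$, which lies in $\R\cup\gamma[0,t(u)]$.

(b) Fix a large $u$. We claim that there are $c>0$ and $v_0$ such that $y(u)\ge c$ for every orbit that lies in $Q_M\cap\HH$ on $[u,v_0]$. If not, there are such orbits $z_n$ on intervals $[u,v_n]$, with $v_n\to\infty$ and $y_n(u)\to0$. By \eqref{xy}, $y_n\to0$ locally uniformly. By \eqref{tame}, $|x_n-\sigma|>\eta$ on any given compact subset of $[u+L,\infty)$ once $n$ is large. A subsequence then converges to a trapped orbit, a contradiction.

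By the claim and \eqref{tip}, both $\mathcal A$ and a tail of $\gamma$ lie in $F_u(Q_M\cap\{y\ge c\})$, a compact subset of $\HH\setminus K_{t(u)}$. So $\overline{\mathcal A}$ and $\Lambda$ lie in this set too. As $u$ is arbitrarily large, $\mathcal A$ is compact and contains $\Lambda$. It misses $\gamma[0,T)$, so $\Lambda\subset\partial\mathcal A$.

If $z\in\mathcal A\setminus\Lambda$, then some disc $D\subset\HH$ about $z$ misses $\gamma[0,T)$. Every $G_s$ maps $D$ into $\HH$, and $G_s(z)$ is bounded. By the Schwarz lemma, $D\subset\mathcal A$. Thus $\partial\mathcal A=\Lambda$, and $\mathcal A$ is connected because its boundary is.
\end{proof}

\subsection{The collision theorem}

\begin{proof}[Proof of Theorem \ref{t:collision}]
Let $\lambda$ be tame, and put $q(s)=2+2/s+4/s^2$. If $\sigma\ge4-2/s^2$, then for large $s$
\begin{equation}\label{barrier}
\frac q2-\frac2{\sigma-q}\ge-\frac2{s^2}-\frac7{s^3}+O(s^{-4})>-\frac2{s^2}-\frac8{s^3}=\dot q .
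\end{equation}
Fix $u$ large. The backward orbit that starts from $q(v)$ at time $v$ stays between $0$ and $q$ on $[u,v]$. Letting $v\to\infty$ gives a trapped orbit, and Theorem \ref{t:alternative}(a) proves the first statement.

Now assume that $\sigma\to\kappa$, and write $A=A_\kappa$, $B=B_\kappa$. The smallest trapped orbit satisfies $0\le p\le q$. Any limit of translates $p(s_n+\cdot)$, $s_n\to\infty$, solves \eqref{flow} with $\sigma\equiv\kappa$ and stays in $[0,2]$ for all time. The only such solution is the constant $B$. Hence $p(s)\to B$.

Let $z_v$ be the orbit with $z_v(v-L)=\zeta_v$, so that $z_v(u)=G_u(\Gamma(v))\to p(u)$. We must show that $\arg(z_v(u)-p(u))\to\pi B/A$. Let $\Gamma^\kappa$ be the time changed trace of $\kappa\sqrt{1-t}$. Every limit point of $\zeta_v$ lies on $\Gamma^\kappa(0,L]$. Indeed, the orbit of any other point of $\HH$ under $\sigma\equiv\kappa$ stays in $\HH$ for time $L$. By continuous dependence, orbits that start near that point at time $v-L$ then have $y(v)$ bounded below, contrary to the definition of $\zeta_v$.

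For $\sigma\equiv\kappa$, flowing backward for time $N$ takes $\Gamma^\kappa(s)$ to $\Gamma^\kappa(s+N)$. So for fixed $N$, the limit points of $z_v(v-L-N)$ lie on $\Gamma^\kappa[N,N+L]$. Given $\rho>0$, we can therefore choose $N$ so that for all large $v$,
\begin{equation}\label{close}
|z_v-p|<\rho\quad\text{and}\quad|\arg(z_v-p)-\pi B/A|<\rho\qquad\text{at time }v-L-N .
\end{equation}
By \eqref{arg}, the argument increases under the backward flow. It is always less than $\pi$, and this finishes the proof when $\kappa=4$.

If $\kappa>4$, then $\kappa-B=A>2$. So there are $u_1\geq u$ and $\rho_1>0$ such that, for $s\ge u_1$ and $|z-p(s)|\le\rho_1$, the right side of \eqref{two} for the pair $z,p$ has real part at least $c>0$ and imaginary part $O(|z-p|)$. Take $\rho<\rho_1$ in \eqref{close}. Then $|z_v-p|$ decays exponentially under the backward flow down to time $u_1$, and $\arg(z_v-p)$ changes by $O(\rho)$. On $[u,u_1]$ we have $z_v-p\to0$ uniformly as $v\to\infty$, so by \eqref{arg} the change there tends to $0$. Now let $\rho\to0$.
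\end{proof}

The argument of Lemma \ref{l:vitali} also applies to some driving terms with $\sigma\to\infty$. The quantity $\lambda'^3/\lambda''$ is the Loewner curvature of \cite{LR}.

\begin{prop}\label{p:curvature}
If $\lambda\in C[0,T]\cap C^2[0,T)$, $\lambda'\ne0$ and $0\le\lambda''/\lambda'^3\le1/8$, then $\gamma(T)$ exists. If $\lambda'$ is unbounded, then $\gamma(T)$ is real.
\end{prop}

\begin{proof}
We may assume that $m=-\lambda'$ is positive. It is nondecreasing, and by \cite{L1} we may assume that $m\to\infty$. Since $(m^{-2})'\ge-1/4$, we have $m\ge2/\sqrt{T-t}$ and $\sigma\ge4$. The function $q=\lambda-4/m$ satisfies $q'\le-m/2=2/(q-\lambda)$. So backward solutions that start at or below $q$ stay there, and $f_t(q(t))$ is real and decreases to a limit $\xi_*$.

Let $\xi<\xi_*$. We claim that $\lim_{t\to T}g_t(\xi)<0$. If not, then $g_t(\xi')\to0$ for all $\xi'\in[\xi,\xi_*)$. These solutions lie below $q$, so they decrease at speed at most $m/2$. Hence $G_s(\xi')\le\sigma/2$ and $\sigma-G_s(\xi')\ge2$. For $\xi'>\xi$, \eqref{two} shows that $\Delta=G_s(\xi')-G_s(\xi)$ satisfies $\dot\Delta/\Delta\ge\frac12-\frac1{2+\Delta}$. Thus $\Delta$ grows exponentially, and then $\Delta\ge ce^{s/2}$. This contradicts $g_t(\xi')-g_t(\xi)\to0$.

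It follows that $f_t(\lambda(t)+\zeta/m(t))\to\xi_*$ for $\zeta<-4$. As in Lemma \ref{l:vitali}, the convergence extends locally uniformly to $\zeta\in\HH$. Put $t'=t-m(t)^{-2}$. On $[t',t]$ we have $\|\lambda\|_{1/2}\le1$, and $m(t')$ is comparable to $m(t)$. By \eqref{RTZ}, $\gamma(t)=f_{t'}(\lambda(t')+\zeta/m(t'))$ with $\zeta$ in a fixed compact subset of $\HH$. Hence $\gamma(t)\to\xi_*$.
\end{proof}

\section{Arcs}\label{s:arcs}

The idea of the proof of Theorem \ref{t:arc} is as follows. If $\Lambda$ is not a point, then Lemma \ref{l:energy} provides orbits that stay close to $\R$ for long times, and hence long real orbits. Each of these yields an inequality of Hardy type for $4-\sigma$. We add these inequalities using a partition of unity, as in the IMS localization formula for Schr\"odinger operators.

\begin{lemma}\label{l:hardy}
Let $p$ be a real orbit on a compact interval $I$, with $-M-1\le p<\sigma\le M$. Then
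\begin{equation}\label{amgm}
\sigma\ge4+2\dot p .
\end{equation}
Moreover, every Lipschitz function $\psi$ that vanishes at the ends of $I$ satisfies
\[
\int_I(4-\sigma)\psi^2\,ds\le C_M\int_I\dot\psi^2\,ds .
\]
\end{lemma}

\begin{proof}
With $w=\sigma-p$ we have $\dot p=p/2-2/w$. So $\sigma=2\dot p+w+4/w$, which gives \eqref{amgm}. Put $k=2/\max(p,1)$, and define $\Phi$ by $\Phi(2)=0$ and $\Phi'(p)=2k^2$. Then
\[
\sigma-4-\frac d{ds}\Phi(p)=p-4-k^2p+w+\frac{4k^2}w\ge p-4-k^2p+4k .
\]
The right side equals $(p-2)^2/p$ for $p\ge1$, and $4-3p$ for $p\le1$. Since $|\Phi(p)|\le8|p-2|$, it is at least $c\,\Phi(p)^2$ with $c=c(M)$. Integration by parts gives
\[
\int_I(4-\sigma)\psi^2\le\int_I\bigl(2\Phi(p)\psi\dot\psi-c\,\Phi(p)^2\psi^2\bigr)\le\frac1c\int_I\dot\psi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arc}]
Let $\lambda$ be tame. By \eqref{mean}, \eqref{amgm} and the reflection of \eqref{amgm}, there is no trapped orbit. By Theorem \ref{t:alternative}, it remains to show that the continuum $\Lambda\subset\mathcal A$ is a point. Suppose that it is not. Lemma \ref{l:energy} with $E=\Lambda$ then gives $\bar y\in L^2$. Put
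\[
\theta(s)=\frac5{c(\eta)}\int_{\max(s_0,1)}^s\Bigl(\bar y(u)+\frac1u\Bigr)du ,
\]
with $c(\eta)$ from Lemma \ref{l:shadow}. Then $\dot\theta\in L^2$ and $\theta\to\infty$. For large $j$ define $s_j$ by $\theta(s_j)=j\pi/2$, and let $I_j=[s_{j-1},s_{j+1}]$. By the Cauchy--Schwarz inequality, $s_{j+1}-s_j\to\infty$.

The integral of $\bar y$ over $[s_{j-2},s_{j+1}]$ is less than $c(\eta)$. So the same is true of $y$ for the orbit of some point of $\Lambda$. By Lemma \ref{l:shadow}, this orbit has $y\le\eta/2$ on that interval. By \eqref{tame}, it has $|x-\sigma|>\eta$ on $I_j$ when $j$ is large. The second part of Lemma \ref{l:shadow} now gives a real orbit $p_j$ on $I_j$ with $|p_j|\le M+1$.

By \eqref{amgm}, the mean of $\sigma$ over $[s_j,s_{j+1}]$ is at least $4-o(1)$ if $p_j$ or $p_{j+1}$ lies below $\sigma$. It is at most $-4+o(1)$ if one of them lies above $\sigma$. So for large $j$ all the $p_j$ lie on the same side, say below.

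Let $u<v$ be large. Let $\chi$ equal $1$ on $[u,v]$, vanish outside $[u-1,v+1]$, and be linear in between. Put $\psi_j=\chi\cos(\theta-j\pi/2)$ on $I_j$, and $\psi_j=0$ elsewhere. Then $\sum\psi_j^2=\chi^2$ and $\sum\dot\psi_j^2=\dot\chi^2+\chi^2\dot\theta^2$ almost everywhere. Lemma \ref{l:hardy} gives
\[
\int(4-\sigma)\chi^2\,ds\le C_M\Bigl(2+\int\dot\theta^2\,ds\Bigr).
\]
Since $\sigma$ is bounded, this contradicts \eqref{mean}.
\end{proof}

\section{Spirals and loops}\label{s:examples}

\subsection{Traces that accumulate on a continuum}

For $\sigma=4-\eps$ and $z$ near $2$, equation \eqref{flow} is close to the Riccati equation of $\ddot\varphi+\frac\eps8\varphi=0$. The threshold $\eps=2/s^2$ corresponds to Kneser's oscillation criterion for this linear equation. The next proposition treats the oscillatory side.

\begin{prop}\label{p:spiral}
Let $\sigma=4-\eps$, where $\eps\in C^2[s_0,\infty)$ is positive, decreasing and integrable. Suppose that $\beta=\frac d{ds}\eps^{-1/2}$ satisfies $\int|\dot\beta|\,ds<\infty$ and $\lim\beta<1/\sqrt2$. Then $\lambda$ is regular, there is no trapped orbit, and $\mathcal A$ has nonempty interior.
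\end{prop}

\begin{proof}
Since $\sigma$ and $\dot\sigma=2\beta\eps^{3/2}$ are bounded, $|\lambda'(t)|\le C/\sqrt{T-t}$, and $\lambda$ is regular. Substitute $z=2+\sqrt\eps\,\zeta$ in \eqref{flow}. For bounded $\zeta$ and large $s$,
\[
\dot\zeta=-\frac{\sqrt\eps}4(\zeta^2-4\beta\zeta+2)+O(\eps).
\]
The quadratic has the root $\zeta_0=2\beta+i\sqrt{2-4\beta^2}$, which converges to a point of $\HH$. Put $W=(\zeta-\zeta_0)/(\zeta-\bar\zeta_0)$. While $|W|\le1/2$,
\[
\dot W=-\frac{\sqrt\eps}4(\zeta_0-\bar\zeta_0)W+O(\eps+|\dot\beta|).
\]
The coefficient of $W$ is purely imaginary, and the error is integrable. So an orbit that starts with $W=0$ at a late time has $|W|\le1/2$ from then on. It is the orbit of a point $z_0\in\mathcal A$, and along it $y\asymp\sqrt\eps$ and $r\to2$.

Because $\beta$ is bounded, $\sqrt\eps\ge c/s$ for large $s$, and $\int y\,ds=\infty$. If $p$ were a trapped orbit, then $\arg(z-p)$ would be unbounded by \eqref{arg}. So there is none. On the other hand,
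\[
\frac d{ds}\log\frac{|G_s'(z_0)|}y=\frac{4y^2}{r^4}
\]
is integrable. By Koebe's theorem, $\gamma[0,T)$ keeps a positive distance from $z_0$. Hence $z_0\notin\Lambda=\partial\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spiral}]
(a) The first two statements follow from Theorems \ref{t:arc} and \ref{t:collision}. In the remaining cases Proposition \ref{p:spiral} applies, with $\beta=\frac p2c^{-1/2}s^{p/2-1}$, and Theorem \ref{t:alternative}(b) describes the limit set.

(b) We may take $\eps$ to be nonincreasing and integrable on $(0,\infty)$. Put
\[
\eps_1(s)=s^{-3/2}+6\int_0^\infty\frac{u\,\eps(u)}{(u+s)^2}\,du .
\]
This function is decreasing and integrable at $\infty$. The part of the integral over $(0,s)$ shows that $\eps_1\ge6(\log2-\frac12)\eps\ge\eps$. Also $s|\dot\eps_1|\le2\eps_1$ and $s^2|\ddot\eps_1|\le6\eps_1$. Therefore $\beta=O(s^{-1/4})$ and $\dot\beta=O(s^{-5/4})$, and Proposition \ref{p:spiral} applies to $\sigma=4-\eps_1$.

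The driving term is $\lambda(T-h)=\omega(h)$, where $\omega(h)=(4-\eps_1(\log\frac1h))\sqrt h$. For small $T$, the function $\omega$ is increasing and concave on $[0,T]$, with $\omega(0)=0$. So $|\lambda(t+h)-\lambda(t)|\le\omega(h)$, which gives \eqref{modulus}.
\end{proof}

\subsection{Traces that return to their starting point}

Both examples in Theorem \ref{t:loops} satisfy $\gamma(t_n)=\gamma(0)$ along a sequence $t_n\to T$. To find a second limit point we use the following observation. If $|\sigma|\le M$, then the hull $G_s(K_{t(s+1)}\setminus K_{t(s)})$ lies in $Q_M$ and has a fixed half-plane capacity. Its height is therefore bounded below, and $F_s$ maps its highest point to a point of the trace. Thus there is a compact set $E_M\subset\HH$ such that
\begin{equation}\label{high}
\Gamma[s,s+1]\cap F_s(E_M)\ne\emptyset\qquad\text{for all }s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:loops}(a)]
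Let $d>0$, and consider the driving term equal to $4d$ on $[0,d^2]$ and to $4\sqrt{2d^2-t}$ on $[d^2,2d^2]$. Its first half draws a vertical slit at $4d$, and $g_{d^2}$ sends the left side of the base of this slit to $2d$. By Section \ref{s:facts}, the trace of the second half ends at $2d$. So the whole trace is a closed loop. We concatenate such loops with alternating orientations.

For $k\ge n_0$, with $n_0$ large, put
\[
d_k=\frac1k+(-1)^k\frac{\kappa}{4\sqrt2}\,k^{-3/2},\qquad t_{n_0}=0,\qquad t_{k+1}=t_k+2d_k^2,\qquad T=\lim t_k .
\]
Let $\lambda$ be continuous with $\lambda(T)=0$, constant on the first half of each block $[t_k,t_{k+1}]$, and equal to $\lambda(t_{k+1})+4(-1)^k\sqrt{t_{k+1}-t}$ on the second half. Then $\lambda$ has a trace on $[0,T)$, and $\gamma(t_{k+1})=f_{t_k}(\lambda(t_k))=\gamma(t_k)$. On the $n$th block,
\[
T-t=\frac2n+O(n^{-2}),\qquad\lambda(t)=\kappa\sqrt{\frac2n}+O(n^{-1}).
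\]
Hence $\sigma(s)=\kappa+O(e^{-s/2})$.

Next we check \eqref{local} with $C=4$. It is clear if $t$ and $t'$ lie in the same block. It also holds if they lie in adjacent blocks, because $\lambda$ moves in opposite directions on them. Suppose that $t$ is in the $n$th block and that $m\ge1$ full blocks lie between $t$ and $t'$. If $\delta$ is small and $n_0$ is large, then $m\le2\delta n$ and $t'-t\ge\frac32m/n^2$. The values of $\lambda$ on the $k$th block lie in $[\lambda(t_j)-4d_k,\lambda(t_j)]$, where $j$ is the even one of $k$ and $k+1$. Moreover $\lambda(t_{j+2})-\lambda(t_j)=O(j^{-3/2})$. So for small $\delta$,
\[
|\lambda(t')-\lambda(t)|\le\frac4n+O(mn^{-3/2})\le\bigl(4+O(\sqrt\delta)\bigr)\frac{\sqrt m}n\le4\sqrt{t'-t}.
\]

It remains to find a limit point other than $\gamma(0)$. Let $\kappa\ge4$; the case $\kappa\le-4$ follows by reflection. For large $n_0$, \eqref{barrier} holds on all of $[s_0,\infty)$, so there is a trapped orbit below $\sigma$ on $[s_0,\infty)$. By Lemma \ref{l:vitali} and \eqref{high}, the point $\sqrt T\,p(s_0)<\lambda(0)$ belongs to $\Lambda$.

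If $|\kappa|<4$, then \eqref{flow} with $\sigma\equiv\kappa$ has a fixed point in $\HH$. Let $D\supset E_M$ be a closed hyperbolic disc centered there. The time one backward map of that equation is not onto $\HH$, so by the Schwarz lemma it maps $D$ into the interior of $D$. If $n_0$ is large, every $F_{s,s+1}$ does the same. Hence $F_{s_0+k}(E_M)\subset\sqrt T\,D$ for all $k$, and by \eqref{high} the trace has a limit point in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loops}(b)]
Note that $A_b=a$. We start with $\sigma=b$ and proceed in cycles, indexed by large integers $n$. Throughout, $\sigma$ stays above $4$ and $\gamma$ meets $\R$ only at $\lambda(0)$. Let $P(s)=\lim_{\xi\uparrow\lambda(0)}G_s(\xi)$. Then $F_s(P(s))=\gamma(0)$. Since $\sigma>4$, real orbits cannot cross $2$ downward, and so $P\ge2$.

In the $n$th cycle, first keep $\sigma=b$ for at least one unit of time, and until $|P-a|<1/n$. This happens because $a$ attracts all real orbits in $(B_b,b)$. Next let $\lambda$ follow a translate of $\kappa_n\sqrt{t_n-t}$, with $t_n$ chosen so that the trace of this piece ends at the real point corresponding to $P$. Then $\gamma(t_n)=\gamma(0)$. If the piece lasts for time $h$, its trace ends at distance $A_{\kappa_n}\sqrt h$ from its starting point, while $\lambda$ drops by $\kappa_n\sqrt h$. So for large $\kappa_n$, the function $\sigma$ stays in $[a-2/n,b+1/n]$ and ends within $2/n$ of $a$. Finally keep $\lambda$ constant until $\sigma=b$ again.

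The resulting $\lambda$ is nonincreasing and has the required $a$ and $b$. Backward orbits that start from $2$ stay in $[0,2]$, so there is a trapped orbit on $[s_0,\infty)$. As in part (a), $\Lambda$ contains a point to the left of $\gamma(0)$.
\end{proof}

\section{The critical modulus of continuity}\label{s:modulus}

The driving terms of Theorem \ref{t:modulus} need not be regular, so Proposition \ref{p:tame} is not available. We use two weaker facts instead: heights decay at most polynomially during an excursion, and an orbit that stays low on one side of $\sigma$ forces $|\sigma|$ to be close to $4$. These will bound $\int\bar y^{\,2}$ from below, and Lemma \ref{l:energy} will do the rest.

\subsection{Two lemmas at norm 4}

\begin{lemma}\label{l:poly}
If an orbit in $\HH$ satisfies $0\le x<\sigma\le4$ on $(u,v)$, then
\[
y(u)\ge c\,(1+v-u)^{-6}\min(1,y(v)).
\]
\end{lemma}

\begin{proof}
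Put $\delta=(1+v-u)^{-2}$, $d=\max(2-x,0)$, $w=\sigma-x$ and $V=y/(d^2+\delta)^3$. Then
\[
-\frac d{ds}\log V=\frac2{r^2}-\frac12+\frac{6d}{d^2+\delta}\Bigl(\frac{2w}{r^2}-\frac x2\Bigr).
\]
We claim that this is at least $-\sqrt\delta$ whenever $y^2\le(d^2+\delta)/32$. If $w<y$, then $2/r^2\ge32/(d^2+\delta)$ and $xd\le1$, so the expression is positive. For $w\ge y$ the expression decreases in $w$, and $w\le2+d$. At $w=2+d$ it is at least
\[
-\frac d2-\frac{y^2}8+\frac{6d}{d^2+\delta}\Bigl(\frac{d^2}8-\frac{y^2}4\Bigr)
\ge d\Bigl(\frac34-\frac12-\frac7{128}\Bigr)-\frac\delta{256}-\frac38\sqrt\delta\ge-\sqrt\delta .
\]
This proves the claim. When $y^2\geq(d^2+\delta)/32$, the function $V$ exceeds an absolute constant $c_0$. Hence $V(u)\ge e^{-1}\min(c_0,V(v))$. Finally $y(u)\ge\delta^3V(u)$ and $V(v)\ge y(v)/125$.
\end{proof}

\begin{lemma}\label{l:rigid}
There is an absolute constant $L\ge2$ with the following property. Suppose that $\|\lambda\|_{1/2}\le4$, and that an orbit in $Q_4$ satisfies $x<\sigma$ and $y\le1/L$ on $[s-L,s+L]$. Then $\sigma(s)\ge7/2$ and $x(s)<3$.
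\end{lemma}

\begin{proof}
By \eqref{gate}, for $u<v$ in this interval,
\[
\frac1{50}\int_u^v\bigl((x-2)^2+4-\sigma\bigr)\le x(u)-x(v)+\frac3L .
\]
Applying this to the whole interval, we find $u\le s-1$ and $v\ge s+1$ at which $x=2+O(L^{-1/2})$. Applying it to $[u,s]$ and to $[u,v]$ then gives $x(s)\le2+O(L^{-1/2})$ and $\int_{s-1}^{s+1}(4-\sigma)=O(L^{-1/2})$. On $[s-1,s+1]$, the function $\sigma$ is H\"older continuous with exponent $1/2$ and an absolute constant. The lemma follows for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{t:modulus}}

Replace $\eps(s)$ by $\min(\eps(s),1/s)$. The integral still diverges, by Cauchy's condensation test. By concatenation, it is enough to treat $\lambda$ on an interval $[0,h_0]$, where $h_0$ is as small as we like. Then $\|\lambda\|_{1/2}\le4$, and all values of $s$ below are large. We now let $T$ denote an arbitrary time in $(0,h_0]$; constants will not depend on it.

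For $v\ge s_0$ and $0<\rho<e^{-v/2}$, consider the arc
\[
E=\{f_T(\lambda(T)+iy):\rho\le y\le e^{-v/2}\}.
\]
Under the backward flow of \eqref{ODE}, real parts move toward $\lambda$, and $Y'\le4$. So the orbits of the points of $E$ lie in $Q_4$ on $[s_0,v]$.

\medskip\noindent
\emph{Step 1. These orbits satisfy $y(s)\ge cs^{-7}$.}

Use the notation of Section \ref{s:excursions} with $t_1=T$, so that $X(0)=0$. We have to show that $Y(\tau_0)\ge c\tau_0\log^{-14}(1/\tau_0)$, and we may assume that $Y(\tau_0)\le\tau_0$.

Consider an excursion of length $\ell$, say a left one, and put $u=\log(1/\ell)$. In its coordinates, $0\le x<\sigma\le4-\eps(2u)$ on $(u,2u]$. Since $u^2\eps(2u)$ is large, Lemma \ref{l:gate} gives a time in this interval with $y\ge1/u$. By Lemma \ref{l:poly}, $y(u)\ge cu^{-7}$, that is, $Y_+\ge c\ell\log^{-14}(1/\ell)$. Together with \eqref{gain} this yields
\[
\ell\le C\min(\ell,Y_+)\log^{14}\frac1{Y_+}\le C\int_{Y_-}^{Y_+}\log^{14}\frac1Y\,dY .
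\]
Sum over the excursions, and use $Y'=4$ on the remaining set. We obtain $\tau_0\le CY(\tau_0)\log^{14}(1/Y(\tau_0))$, which implies the claim.

\medskip\noindent
\emph{Step 2. If such an orbit has $x(s)=\sigma(s)$, where $s\ge s_0+1$, then $y(s-1)\ge c(\log s)^{-6}$.}

Now take $t_1=t(s)$ and $\tau_0=(e-1)e^{-s}$. Again $X(0)=0$, and Step 1 gives $Y(0)\ge c\tau_0s^{-14}$. It is enough to show that each excursion has $Y_+-Y_-\ge c\ell(\log s)^{-12}$. If $\ell\le Y_-$, this follows from \eqref{gain}. Otherwise, in the coordinates of the excursion, $y\ge1$ at time $\log(1/Y_-)$. This time exceeds $\log(1/\ell)$ by at most $C\log s$. So Lemma \ref{l:poly} gives $Y_+\ge c\ell(\log s)^{-12}$, and we apply \eqref{gain}.

\medskip\noindent
\emph{Step 3. Let $\mu$ and $\bar y$ be as in Lemma \ref{l:energy}. If $[S,2S]\subset[s_0,v]$, then}
\begin{equation}\label{dyadic}
\int_S^{2S}\bar y^{\,2}\,ds\ge cS\eps(2S).
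\end{equation}

Put $\delta=\eps(2S)$. Since $S\sqrt\delta$ is large, it is enough to prove that $\int_J\bar y^{\,2}\ge c\sqrt\delta$ for every closed interval $J\subset[S,2S]$ of length $500/\sqrt\delta$. Take $L$ from Lemma \ref{l:rigid} and $c_1=c(1/L)$ from Lemma \ref{l:shadow}. Call an orbit \emph{low} if $\int_Jy\le c_1$. If the low orbits have $\mu$-measure at most $1/2$, then $\int_J\bar y\ge c_1/2$, and the Cauchy--Schwarz inequality gives the claim. So assume that they have measure more than $1/2$. A low orbit has $y\le1/(2L)$ on $J$.

Let $J'$ be $J$ with a piece of length $L+2$ removed from each end. Its length exceeds $450/\sqrt\delta$. If $|\sigma|<7/2$ at some point of $J'$, call that point $s_*$.

If there is no such point, we may assume that $\sigma\ge7/2$ on $J'$, and we let $s_*$ be the left endpoint of $J'$. In this case every low orbit has $x(s_*)\ge3$. Indeed, on $J'$ we have $\dot x<0$ whenever $x=3$, by \eqref{xy}. So $x(s_*)<3$ would force $x<3$ on all of $J'$. Lemma \ref{l:shadow} would then give a real orbit with $-5\le p<\sigma\le4-\delta$ on $J'$, contrary to Lemma \ref{l:gate}.

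In either case, Lemma \ref{l:rigid} and its reflection show that every low orbit has $x=\sigma$ somewhere in $[s_*-L,s_*+L]$. By Step 2 and $\dot y\le y/2$, every low orbit has $y\ge c(\log S)^{-6}$ on $[s_*-L-2,s_*-L-1]$. This interval does not depend on the orbit. Since $\delta\le1/S$, we get $\int_J\bar y^{\,2}\ge c(\log S)^{-12}\ge c\sqrt\delta$, and \eqref{dyadic} follows.

\medskip\noindent
\emph{Step 4. Conclusion.}

By \eqref{dyadic} and Lemma \ref{l:energy},
\[
\diam E\le C\sqrt T\,\exp\Bigl(-c\sum_{\log(1/T)\le2^k\le v/2}2^k\eps(2^{k+1})\Bigr).
\]
The bound does not depend on $\rho$. Because $\sum2^k\eps(2^{k+1})=\infty$, it tends to $0$ as $v\to\infty$, uniformly for $T\in[e^{-v},h_0]$. For $T\le e^{-v}$ we have $\diam E=O(e^{-v/2})$ directly. Hence $f_T(\lambda(T)+iy)$ converges as $y\downarrow0$, uniformly in $T\in[0,h_0]$, and $\lambda$ has a trace.

Finally, let $t<T$. By Step 1, the points $g_t(f_T(\lambda(T)+iy))$ stay in a compact subset of $\HH$ as $y\downarrow0$. So $\gamma(T)\in\HH\setminus K_t$, and in particular $\gamma(T)\ne\gamma(t)$. Thus $\gamma$ is simple and $\gamma(0,h_0]\subset\HH$. \qed

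\end{document}
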